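\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Energy cascade without attractors for waves with homogeneous Hamiltonians of degree 0}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forced waves governed by a pseudo-differential operator of degree 0 send their energy to small scales when the rays converge to an attractor. In dimension three and higher the rays can be robustly transitive, and then no escape function exists. We prove that the cascade takes place nevertheless. For almost every operator, the spectrum is purely absolutely continuous wherever the rays are transversally hyperbolic and preserve no volume. At almost every such frequency, the energy grows linearly and the viscous dissipation has a positive limit. On every closed manifold of dimension at least three, this applies in an open set of operators for which the limiting wave is singular on the entire energy shell.
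\end{abstract}

\section{Physical background}

\subsection{Forced waves and attractors}

The frequency of an internal or inertial wave depends only on the direction of its wave vector. A monochromatic forcing can therefore excite arbitrarily small scales, and in two dimensional tanks the energy is seen to accumulate along closed rays \cite{MBSL}. Ogilvie \cite{Og} argued that the resulting dissipation is asymptotically independent of the viscosity.

Colin de Verdi\`ere and Saint-Raymond \cite{CSR} modelled the phenomenon by the equation
\begin{equation}\label{forced}
\frac1i\partial_tu+Hu=fe^{-i\omega t},\qquad u(0)=0,
\end{equation}
where $H$ is a self-adjoint pseudo-differential operator of degree 0 on a two dimensional torus, with principal symbol $h$. When the rays form a Morse--Smale foliation, they constructed an \emph{escape function}, that is, a function of degree 1 whose Poisson bracket with $h$ is positive on $\{h=\omega\}$. Mourre's theory then gives absolutely continuous spectrum, linear growth of the energy, and a limiting profile $u_\infty$ which is singular on the attractors. They stressed the analogy with wave turbulence.

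Dyatlov and Zworski \cite{DZ} gave a proof by radial estimates, and Dyatlov, Wang and Zworski \cite{DWZ} treated planar domains with boundary. Viscosity was studied in \cite{GZ,FW,JW}. Colin de Verdi\`ere \cite{CdV} extended the theory to any dimension, and showed that an escape function exists exactly when the rays run from a volume expanding repeller to a volume contracting attractor. To our knowledge, all proofs of a cascade for these operators rely on an attractor. In the Diophantine planar case, where there is none, the energy stays bounded \cite{CL}.

\subsection{The effect of the dimension}

On surfaces, escape functions are generic. This is a form of Giroux's theorem on convex surfaces \cite{Gi}, since an escape function generates a contact vector field of $S^*X$ transverse to $\{h=\omega\}$. In higher dimension, Chaidez \cite{Ch} found hypersurfaces whose characteristic foliation is robustly transitive. In our language, there are open sets of Hamiltonians with no attractor other than the whole energy shell, and with no escape function.

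The question is thus whether the cascade is a property of attractors, or whether it is also produced by rays which wander chaotically through the energy shell. We show that the second alternative holds.

\section{The mathematical scenario for a chaotic cascade}

We first outline the three ingredients of the proof.

\subsection{Entropy production}

By Liouville's theorem, the wave number grows along a ray exactly when the flow of directions contracts volume. In a transitive flow, some rays go up in frequency, some go down, and some alternate for ever. We show that, unless a volume is preserved, the rays which fail to go up have exponentially small measure. The point is that Ruelle's inequality for the entropy production \cite{Ru} is strict, because of the contact structure. For perturbations of time-one maps of geodesic flows, nonzero central exponents were obtained by Dolgopyat \cite{Do2}.

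\subsection{Decoherence}

Egorov's theorem transfers this information to waves only up to the Ehrenfest time. Afterwards the wave is a sum of exponentially many pieces, which can be followed separately as in \cite{An,NZ}. The triangle inequality is too crude to bound the sum of the exceptional pieces. We need probabilities to add, rather than amplitudes, as in Berry's diagonal approximation \cite{Be}.

We prove this, as an upper bound on all moments, for almost every $H$. If one ray visits a small ball which another avoids, averaging over the value of $h$ in the ball acts as an absorbing potential, as in Lloyd's model \cite{Ll}, and destroys their interference. Only subexponentially many rays visit the same balls as a given one. Random perturbations were used for related purposes in \cite{ER,IV,Mo}, where the perturbation depends on the semiclassical parameter. Here a single operator with a smooth symbol has to serve at all scales.

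\subsection{A moving barrier}

In place of a conjugate operator, we use a frequency barrier which rises more slowly than a typical ray. The part of the wave caught by the barrier defines a compact operator. The remaining part gives an outgoing parametrix.

\section{Main results}

Let $X$ be a closed Riemannian manifold of dimension $d\ge3$. We set $\Lambda=(1-\Delta)^{1/2}$ and $\cH^s=\Lambda^{-s}L^2(X)$. Scalar products are linear in the first variable.

\medskip
\noindent{\bf (M0) $H$ is a self-adjoint classical pseudo-differential operator of degree 0.}
\medskip

These operators form a real Fr\'echet space $\mathcal A$. We view the principal symbol $h$ as a function on $S^*X$, which carries the contact form $\alpha=\xi\,dx/|\xi|$, and we set $Z=Z_\omega=\{h=\omega\}\subset S^*X$. The Hamiltonian flow $\Phi_t$ of $|\xi|(h-\omega)$ commutes with dilations. It induces a flow $\varphi_t$ on $S^*X$, with generator $Y$, whose orbits in $Z$ are the rays. We write
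$$\ell_t=\log\frac{|\xi|\circ\Phi_t}{|\xi|}=\int_0^t\lambda\circ\varphi_\tau\,d\tau,\qquad\hbox{so that}\qquad \varphi_t^*\alpha=e^{-\ell_t}\alpha .$$
If $Y$ does not vanish on $Z$, then $Z$ is smooth, $\cC=TZ\cap\ker\alpha$ is a hyperplane field containing $Y$, and $d\alpha$ is symplectic on $\cC/\R Y$.

\medskip
\noindent{\bf (M1) $Z$ is nonempty, $Y$ does not vanish on $Z$, and $\cC/\R Y$ is the sum of two continuous invariant Lagrangian subbundles, one uniformly expanded and the other uniformly contracted.}

\medskip
\noindent{\bf (M2) For each component $Z'$ of $Z$, the function $(t,z)\mapsto\ell_t(z)$ is unbounded on $\R\times Z'$.}
\medskip

Condition (M2) only excludes components on which all wave numbers are conserved up to a fixed factor. One closed ray per component with nonzero $\ell$ over a period is enough. We denote by $I(H)$ the set of frequencies satisfying (M1) and (M2), which turns out to be open. Under (M1) the flow has a strong unstable foliation. A \emph{$u$-state} is an invariant probability measure on $Z$ with absolutely continuous conditional measures on its leaves.

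We next define a probability measure on $\mathcal A$. Fix a linear quantization $\Op$ such that $\Op(1)=1$ and $\Op(b)$ is microsupported in the support of $b$. Set
$$r_k=e^{-k^{5/4}},\qquad \eta_k=e^{-k^{3/2}} .$$
Let $(z_{k,n})_n$ be a maximal $r_k$-separated subset of $S^*X$. Let $0\le\beta_{k,n}\le1$ be equal to 1 on $B(z_{k,n},10r_k)$ and supported in $B(z_{k,n},11r_k)$, with derivatives of order $N$ of size $O(r_k^{-N})$. We set
\begin{equation}\label{W}
W_k=\eta_k\sum_ng_{k,n}\Op(\beta_{k,n})^*\Op(\beta_{k,n}),\qquad
W=\sum_{k\ge1}W_k+g_0\Lambda^{-1}+\sum_{j\ge1}2^{-j}g_j\la\cdot,\psi_j\ra\psi_j .
\end{equation}
All variables are independent. The $g$'s are standard real Gaussians, and the $\psi_j$ are copies of a nondegenerate Gaussian element of $C^\infty(X)$. The series converges almost surely in $\mathcal A$.

\begin{Def}
A property holds for \emph{almost every} $H$ if, for every $H_0\in\mathcal A$, it holds almost surely for $H=H_0+W$.
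\end{Def}

Such a property is prevalent in the sense of \cite{HSY}. In particular it holds on a dense set.

\begin{Thm}\label{main}
For almost every $H$, the spectrum of $H$ in $I(H)$ is purely absolutely continuous. Moreover, there is an open subset $I'\subset I(H)$ of full Lebesgue measure such that the following holds for $\omega\in I'$ and $s>1/2$.
\begin{itemize}
\item[(i)] As $\sigma,\nu\ge0$ tend to $0$, the operator $(H-\omega-i\sigma+i\nu\Delta)^{-1}$ converges in $L(\cH^s,\cH^{-s})$ to a limit $(H-\omega-i0)^{-1}$. The extended function of $(\omega,\sigma,\nu)$ is locally H\"older continuous.
\item[(ii)] For $f\in C^\infty(X)$ put $u_\infty=(H-\omega-i0)^{-1}f$. The flux $\mathcal F=\im\la u_\infty,f\ra$ is positive for all $f$ outside a proper closed subspace.
\item[(iii)] The solution of (\ref{forced}) satisfies $e^{i\omega t}u(t)=u_\infty+b(t)+\epsilon(t)$, with $b$ bounded in $L^2$ and $\epsilon(t)\to0$ in $\cH^{-s}$. If $u_\nu=(H-\omega+i\nu\Delta)^{-1}f$ is the viscous response, then
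$$\lim_{t\to+\infty}\frac{\|u(t)\|_{L^2}^2}{2t}=\lim_{\nu\to0^+}\nu\|\nabla u_\nu\|_{L^2}^2=\mathcal F .$$
\item[(iv)] If $\mathcal F>0$, then $\|{\bf 1}_{[R,2R]}(\Lambda)u_\infty\|_{L^2}^2=R^{1+o(1)}$ as $R\to\infty$, and $WF(u_\infty)$ contains the support of a $u$-state.
\end{itemize}
\end{Thm}

The next statement shows that this goes beyond the reach of escape functions on every manifold, for instance on the three dimensional torus.

\begin{Thm}\label{example}
There are a nonempty open set $\mathcal U\subset\mathcal A$ and an open interval $J$ such that, for all $H\in\mathcal U$ and $\omega\in J$, conditions (M1) and (M2) hold, the flow on $Z_\omega$ is topologically transitive, there is no escape function, and every $u$-state has full support. Hence, for almost every $H$ in $\mathcal U$ and for $\omega\in J\cap I'$,
$$WF(u_\infty)=Z_\omega\quad\hbox{whenever }\mathcal F>0 .$$
\end{Thm}

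Theorem \ref{main} is proved in Sections \ref{classical} to \ref{profile}, and Theorem \ref{example} in the appendix.

\section{The classical cascade}\label{classical}

\subsection{Partial hyperbolicity}

Assume (M1). The two subbundles lift to invariant subbundles $E^u,E^s\subset\cC$ of rank $d-2$. The flow multiplies both $TZ/\cC$ and $d\alpha|_\cC$ by $e^{-\ell_t}$. Hence
\begin{equation}\label{jac}
\det d\varphi_t|_{E^u}\cdot\det d\varphi_t|_{E^s}\asymp e^{-(d-2)\ell_t},\qquad \Jac(\varphi_t|_Z)\asymp e^{-(d-1)\ell_t}.
\end{equation}
Since $d\alpha$ puts $E^u$ and $E^s$ in duality, unit vectors $v^u\in E^u$ and $v^s\in E^s$ satisfy
$$|d\varphi_tv^u|\ge ce^{ct}e^{-\ell_t},\qquad |d\varphi_tv^s|\le Ce^{-ct}e^{-\ell_t}\qquad(t\ge0).$$
The flow on $Z$ is therefore partially hyperbolic: $TZ=E^u\oplus E^c\oplus E^s$, where $E^c$ has rank 2 and carries the rates $1$ and $e^{-\ell_t}$. These inequalities persist under perturbation. They force the perturbed bundles $E^u,E^s$ to lie in $\cC$ and to be isotropic, so (M1) is an open condition.

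We call \emph{admissible} a $(d-2)$-dimensional disc $D\subset Z$ taken in a family which is bounded in $C^\infty$ and uniformly transverse to $E^c\oplus E^s$. We use the following standard facts.
\begin{itemize}
\item By the graph transform \cite{HPS}, the images $\varphi_\tau D$, $\tau\ge0$, have uniformly bounded geometry in $C^\infty$. For $0\le t\le\tau$, the derivatives of any positive order of $\varphi_{-t}:\varphi_\tau D\to\varphi_{\tau-t}D$ are $O(e^{-ct})$.
\item The $u$-states form a nonempty compact set, and their ergodic components are $u$-states. Their conditional densities on unstable plaques have uniformly Lipschitz logarithms. Any limit of long time averages of the normalized volumes of admissible discs is a $u$-state. See \cite{PS} and \cite[Chapter 11]{BDV}.
\item The entropy of a $u$-state is at least the sum of the exponents in $E^u$. If the entropy of an invariant measure equals the sum of its positive exponents, its conditional measures on Pesin unstable manifolds are absolutely continuous \cite{LY}.
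\end{itemize}

\subsection{Positivity of the entropy production}

\begin{Prop}\label{drift}
Under (M1) and (M2), every $u$-state $\mu$ satisfies $\int\lambda\,d\mu>0$.
\end{Prop}

\begin{proof}
Otherwise there is an ergodic $u$-state $\mu$ with $\bar\lambda=\int\lambda\,d\mu\le0$.

\medskip\noindent$\bullet$ We first show that $\mu$ is also a $u$-state of the reversed flow. Let $\chi^u,\chi^s$ be the sums of the exponents in $E^u,E^s$. The central exponents are $0$ and $-\bar\lambda\ge0$. Ruelle's inequality for the reversed flow and (\ref{jac}) give
$$\chi^u\le\hbox{entropy of }\mu\le-\chi^s=\chi^u+(d-2)\bar\lambda .$$
Equality holds throughout. The Pesin stable manifolds are the leaves of $E^s$, so the claim follows from \cite{LY}.

\medskip\noindent$\bullet$ We next show that $\mu$ has a continuous density. Apply Darboux's theorem to the local space of orbits. It identifies $(Z,\cC)$ locally with the product of $\R$ and a Heisenberg group, with its horizontal distribution. Let $(X_j)$ be a left invariant horizontal frame, $\delta_r$ the dilations, and $Q$ the homogeneous dimension.

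Given $z$, write $X_j(z)=v^u+v^s+cY(z)$. Extend $v^u$ and $v^s$ to constant vector fields in a chart, and project them orthogonally onto $E^u$ and $E^s$. The two fields obtained are H\"older continuous, of some exponent $\gamma\in(0,1]$, and smooth along the corresponding leaves. Adding them to $cY$, we get a horizontal field $\tilde X_j$ which equals $X_j$ at $z$. Integration by parts along unstable leaves, stable leaves and orbits gives $|\int\tilde X_jF\,d\mu|\le C\int|F|\,d\mu$. Since $X_j-\tilde X_j$ is horizontal, any smooth $F$ supported in a ball of radius $r$ about $z$ satisfies
\begin{equation}\label{freeze}
\Big|\int X_jF\,d\mu\Big|\le C\int\Big(r^\gamma\sum_l|X_lF|+|F|\Big)d\mu .
\end{equation}

Take $\psi\in C_c^\infty$ with $\psi\ge0$, $\int\psi=1$ and $\psi(0)>0$, and set
$$m_n(z)=2^{nQ}\int\psi\big(\delta_{2^n}(z^{-1}y)\big)\,d\mu(y).$$
The function $2^Q\psi\circ\delta_2-\psi$ has mean zero, so it is the Euclidean divergence of a compactly supported field. The vertical derivative is a bracket of horizontal fields, so this function can also be written $\sum X_jF_j$ with $F_j\in C_c^\infty$. Applying (\ref{freeze}) to the rescaled $F_j$, we obtain, for a fixed integer $n_0$,
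$$|m_{n+1}(z)-m_n(z)|\le C2^{-\gamma n}m_{n-n_0}(z).$$
It follows that $(m_n)$ is bounded, and then that it converges locally uniformly. Thus $\mu$ has a continuous density $\varrho$.

\medskip\noindent$\bullet$ Finally we show that $\varrho$ is positive on a component of $Z$. Invariance means that
\begin{equation}\label{inv}
(\varrho\circ\varphi_t)\Jac\varphi_t=\varrho .
\end{equation}
Let $z$ be backward recurrent with $\varrho(z)>0$, and let $y$ lie in its local unstable leaf. The ratio $\Jac\varphi_{-t}(y)/\Jac\varphi_{-t}(z)$ is bounded below. Letting $t\to\infty$ along return times in (\ref{inv}), we get $\varrho(y)\ge c\varrho(z)$. By continuity this holds for all $z$. The same argument applies to stable leaves.

The closed set $\{\varrho=0\}$ is therefore saturated by both foliations and by the flow. Consequently, the normal of any ball touching it from outside is orthogonal to $\cC$. By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo}, the set is then invariant under every smooth vector field tangent to $\cC$. By Chow's theorem it is a union of components. On a component where $\varrho>0$, (\ref{inv}) and (\ref{jac}) show that $\ell$ is bounded, which contradicts (M2).
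\end{proof}

\subsection{Large deviations}

The following argument is classical for mostly contracting systems; compare \cite{Do1}.

\begin{Lem}\label{LD}
Let $h_0-\omega_0$ satisfy (M1), and let $\phi_0\in C^\infty(S^*X)$ have positive integral for all its $u$-states. There are $\theta,c\in(0,1]$ such that, for $(h-\omega,\phi)$ near $(h_0-\omega_0,\phi_0)$ and for $D$ admissible,
$$\int_D\exp\Big(-\theta\int_0^t\phi\circ\varphi_\tau\,d\tau\Big)dy\le Ce^{-ct}.$$
Only $C$ depends on the family of discs.
\end{Lem}

\begin{proof}
Write $S_t=\int_0^t\phi\circ\varphi_\tau\,d\tau$. After a bounded time, admissible discs are tangent to a fixed narrow cone about $E^u$, and their curvature is below a fixed constant. Let $e(t)$ be the supremum of $\int e^{-\theta S_t}$ over the central halves of such discs of a fixed radius. Covering the image of a disc by discs of the same class and using bounded distortion, we get
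$$e(t+t')\le C_1e(t)e(t').$$
The constant $C_1$ is uniform for $\theta\le1$ and for nearby systems. It suffices to find $\theta$ and $T$ such that $e(T)$ is as small as we wish for the unperturbed system, since an estimate at a fixed time persists.

Let $2c_0>0$ be the minimum of $\int\phi_0\,d\mu$ over the $u$-states. The measure of $\{S_T\le c_0T\}$ in a disc tends to 0 uniformly as $T\to\infty$. Indeed, otherwise the time averages of the volumes of these sets would accumulate on a nonzero invariant measure dominated by a multiple of a $u$-state. After normalization this would be a $u$-state with $\int\phi_0\,d\mu\le c_0$.

With $\theta=L/T$ we thus have $e(T)\le Ce^{-c_0L}+e^{CL}o(1)$. We choose $L$ large, and then $T$ large.
\end{proof}

By Proposition \ref{drift}, the lemma applies to $\phi=\lambda$. In particular (M1) and (M2) together are open.

\section{Propagation above a moving barrier}\label{barrier}

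For $\sigma,\nu\ge0$ and $\im E\ge0$ we set
$$P=\Lambda^{1/2}(H-\omega)\Lambda^{1/2},\qquad P_\pi=P-E-i\sigma\Lambda-i\nu(\Lambda^3-\Lambda),\qquad\pi=(\omega,\sigma,\nu,E).$$
The semigroup $U(t)=e^{-itP_\pi}$ is contractive on $L^2$. Its norm on $\cH^s$ is at most $e^{C_st}$, uniformly for bounded $H$ and $\pi$.

Fix $\chi\in C_c^\infty((\frac12,1))$, nonnegative with integral 1. Fix also a smooth nondecreasing function $\vartheta$ equal to 0 on $\R_-$ and to 1 on $[1,\infty)$. For $\eps>0$ define
$$V_j=\int\chi(t)U(j+t)\,dt,\qquad\Theta_j=\vartheta(\log\Lambda-\eps j^2),$$
$$T_0=1,\qquad T_k=\Theta_kV_kT_{k-1},\qquad K_k=(1-\Theta_k)V_kT_{k-1}.$$
After $k$ steps the elapsed time is about $k^2/2$. The operator $T_k$ keeps what has stayed above the barrier, and $K_k$ is what is caught at step $k$.

To locate singularities we also need a damped version. Let $A=\Op(a)$, where $a$ is a finite, possibly empty, sum of functions $\beta_{k,n}$. We define $T_k^{A,m}$ and $K_k^{A,m}$ by replacing $P_\pi$ with $P_\pi-iA^*A$ in the $V_j$ with $j\ge m$. Put $N_0=d+3$, and let $\|\cdot\|_*$ be the norm of $L(\cH^{N_0},L^2)$.

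\begin{Thm}\label{key}
Let $H_0\in\mathcal A$ and $H=H_0+\sum_kW_k$. The following holds almost surely, for all $A$ as above.
\begin{itemize}
\item[(a)] Each point of $I(H)$ has a neighborhood $J$ and a constant $\kappa>0$, independent of $A$, such that for every rational $\eps\in(0,\kappa)$,
$$\|K_k^{A,m}\|_*\le Ce^{-\kappa k^2}.$$
The bound is uniform in $k$, $m$, $\omega\in J$, and $(\sigma,\nu,E)$ in compact sets.
\item[(b)] Let $\omega\in I(H)$ and $\pi=(\omega,0,0,0)$, and assume that $\int a^2d\mu>0$ for all $u$-states. For every rational $\eps>0$ and every $m$, there is $\kappa'>0$ such that $\|T_k^{A,m}\|_*\le Ce^{-\kappa'k^2}$.
\end{itemize}
\end{Thm}

Since $H_0$ is arbitrary, the other terms of (\ref{W}) may be included in it.

\section{Decoherence beyond the Ehrenfest time}\label{deco}

\subsection{Reduction to a moment estimate}

By separability, it suffices to prove Theorem \ref{key} when $h-\omega$ lies in a small neighborhood of a fixed symbol. We take it inside the neighborhood given by Lemma \ref{LD}, with $\phi=\lambda$ in case (a) and $\phi=a^2$ in case (b). Let $\theta,c$ be the constants of the lemma and put $\kappa=c/12$. In case (a) we have $\eps<\kappa$.

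Fix a small $\delta\in(0,\frac12)$. For $k$ large put
$$j_0=\lceil\delta k\rceil,\qquad r=r_k,\qquad\eta=\eta_k,\qquad R=e^{\eps j_0^2/2}.$$
Write $H=H'+W_k$. We freeze $H'$ in a bounded subset of $\mathcal A$, and we let $g=(g_{k,n})_n$ vary in the cube $\Omega=\{\max_n|g_{k,n}|\le k^2\}$. We drop the index $k$ from $g_{k,n}$, $z_{k,n}$ and $\beta_{k,n}$.

A quantity is \emph{moderate} if it is $O(e^{bk^2})$ for every $b>0$, and \emph{negligible} if it is $O(e^{-bk^2})$ for every $b>0$. A symbol is moderate if each of its seminorms is. These bounds will be uniform for $H'$ and $\pi$ bounded, for $g\in\Omega$, and in all other choices except $\eps,\delta,A$ and the integer $q$ below. Thus $r^{-1}$, $\eta^{-1}$ and $k^{Ck}$ are moderate, while $O(R^{-\infty})$ and the probability of the complement of $\Omega$ are negligible.

For $t_j\in[j,j+1]$, consider
$$M=\tilde\Theta\,U(t_k)\Theta_{k-1}U(t_{k-1})\cdots U(t_{j_0+1})\Theta_{j_0}V,\qquad V=\int\chi(t)U(t)\,dt .$$
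Here $\tilde\Theta=1-\Theta_k$ in case (a) and $\tilde\Theta=\Theta_k$ in case (b). Each $U$ includes the damping $A^*A$ when appropriate. In case (b) all of them do, as $m\le j_0$ for large $k$.

\begin{Prop}\label{moment}
For every integer $q\ge1$,
$$\big(\mathbb E\,{\bf 1}_\Omega\|M\|_*^{2q}\big)^{1/2q}\le e^{-ck^2/8+o(k^2)} .$$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{key}]
The operator to be estimated is an average over the $t_j$ of $MU(j_0)T^{A,m}_{j_0-1}$. The norm of $U(j_0)T^{A,m}_{j_0-1}$ on $\cH^{N_0}$ is at most $e^{C\delta^2k^2}$. Choose $\delta$ so that $C\delta^2<c/40$. Since $q$ is arbitrary, the inequalities of Minkowski and Markov show that the norm exceeds $e^{-\kappa k^2}$ with negligible probability.

By Duhamel's formula, the operator is Lipschitz in $\pi$ for $\|\cdot\|_*$, with constant $e^{Ck^2}$. It is therefore enough to consider $e^{C'k^2}$ values of $\pi$, and at most $k+1$ values of $m$. The total probability of failure is still negligible.

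Finally, with probability arbitrarily close to 1, all the operators $H-W_k$ lie in one fixed bounded set. We condition on $H-W_k$ and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Decomposition along rays}

Let $\varphi'_t$ be the flow associated with $H'$. It does not depend on $g$, and it differs from $\varphi_t$ by $o(r)$ for $t\le k+1$. For such $t$ put
$$d_t(z,z')=\max_{0\le\tau\le t}\dist(\varphi'_\tau z,\varphi'_\tau z').$$
The first two derivatives of $\varphi'_\tau$ are $O(e^{Ck})$, and $e^{Ck}r\to0$ for every $C$. On any ball of radius $e^{Ck}r$ we may thus linearize, and $d_t$ is within a factor 2 of a norm. Consequently, for $1\le L\le e^{Ck}$,
\begin{equation}\label{pack}
\hbox{a $d_t$-ball of radius $Lr$ contains at most $(CL)^{2d-1}$ points which are $r/2$-separated for $d_t$.}
\end{equation}

Choose a maximal $r/2$-separated set for $d_t$. The $d_t$-balls of radius $r$ about its points are called \emph{cells}. The \emph{axis} of the cell with center $x$ is $\{\varphi'_\tau x:0\le\tau\le t\}$. The number of cells is moderate, their overlap is bounded by (\ref{pack}), and they carry a partition of unity $(b_x)$ by moderate symbols. A ray of $\varphi$ starting in a cell remains within $2r$ of its axis up to time $t$.

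We also need the structure of $U(t)$ for $0\le t\le1$. Write $U(t)=e^{-itP}C(t)$. Then $C'=-e^{itP}\mathcal De^{-itP}C$, where
$$\mathcal D=\sigma\Lambda+\nu(\Lambda^3-\Lambda)-iE+A^*A,$$
the last term being present only in damped steps. Put $\varpi=1+\sigma|\xi|+\nu|\xi|^3$. By Egorov's theorem, the transport equations for $C$ have solutions whose $j$-th term obeys symbol estimates with weight $\la\xi\ra^{-j}e^{-c't\varpi}$. Remainders are controlled by Duhamel's formula. Hence $C(t)$ is bounded in $\Psi^0_{1,0}$ uniformly in $\pi$, and so are its time derivatives for $t\ge\frac12$.

Thus the $U(t)$ form a bounded family of Fourier integral operators of degree 0 associated with $\Phi_t$. Their principal symbols have modulus at most 1, and at most $\exp(-\int_0^ta^2\circ\varphi_\tau\,d\tau)$ in damped steps.

\begin{Lem}\label{initial}
Up to a negligible error, $\|M\|_*\le\int\|Mu\|\,d\mathfrak m(u)$ for a measure $\mathfrak m$ of moderate mass which does not depend on $g$. Each $u$ is a Lagrangian distribution with moderate $L^2$ norm, microsupported in one $d_1$-cell and at frequencies comparable to some $\rho\ge R$. Up to a negligible error, $Vu$ is a Lagrangian distribution with moderate symbol on the cone over
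$$L=\bigcup_{0\le t\le1}\varphi_tD,$$
where $D\subset Z$ is an admissible disc, depending on $g$, on which $\alpha$ vanishes.
\end{Lem}

Symbols of Lagrangian distributions are half-densities, normalized so that their $L^2$ norm corresponds to that of the distribution.

\begin{proof}
If an operator $A_0$ is microsupported away from $Z$, integration by parts in $t$ shows that $VA_0$ is smoothing. Then $MA_0$ is negligible.

Let $z\in Z$. The $d\alpha$-orthogonal of $E^u(z)$ in $\ker\alpha$ is not contained in $\cC=Y^\perp$, because $Y\notin E^u$. So $E^u(z)$ lies in a Lagrangian subspace of $\ker\alpha$ which is transverse to $TZ$. Take a local homogeneous canonical transformation sending a fiber of $S^*\R^d$ to a Legendrian manifold with this tangent space. Let $F$ be a Fourier integral operator of degree 0 quantizing it. The images of nearby fibers meet $Z$ transversally in admissible discs, and this persists for nearby $h-\omega$.

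Modulo smoothing operators, the identity is the sum of an operator $A_0$ and of finitely many operators $FF'$, with $F'$ of degree 0. Insert a Littlewood--Paley decomposition $\sum_\rho\chi_\rho(D_y)\tilde\chi_\rho(D_y)$ between $F$ and $F'$. For $v$ in the unit ball of $\cH^{N_0}$ we have $\|\tilde\chi_\rho(D_y)F'v\|_\infty\le C\rho^{d/2-N_0}$. Up to a smooth term, $FF'v$ is therefore a superposition of the states $\rho^{-d/2}F\chi_\rho(D_y)\delta_y$, with $y$ in a compact set and with coefficients $O(\rho^{d-N_0})$.

The states with $\rho<R$ are made negligible by $\Theta_{j_0}V$. We cut the others with the operators $\Op(b_x)$ of the $d_1$-partition. Finally, $V$ is a Fourier integral operator associated with the flow-out relation of $\{h=\omega\}$. Its composition with these states is transversal, which gives the last assertion \cite[Theorem 25.2.3]{Ho}.
\end{proof}

Fix such a state $u$. A \emph{word} is a sequence $w=(x_{j_0},\dots,x_{k-1})$, where $x_j$ is the center of a $d_{t_{j+1}}$-cell. Define $u_w$ by replacing each $\Theta_j$, $j<k$, with $\Op(b_{x_j})\Theta_j$ in $Mu$. Then $Mu=\sum_wu_w$. For large $k$, each of these cutoffs has norm at most 2 on $L^2$ and on $\cH^1$.

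The next lemma adapts the WKB estimates of \cite{An,NZ} to a frequency which varies in time.

\begin{Lem}\label{wkb}
Stop the product defining $u_w$ at any time $\tau$ after the factor $V$. Up to an error which is negligible in $\cH^1$, the result is a Lagrangian distribution on the cone over $\varphi_\tau L$. Its symbol is supported in $\{|\xi|\ge R\}$, on trajectories which start in the microsupport of $Vu$ and have met all the previous cutoffs. The symbol and each of its derivatives are bounded by a moderate multiple of
$$J_\tau^{-1/2}\exp\Big(-\int a^2\Big).$$
Here $J_\tau$ is the Jacobian of $\varphi_\tau|_D$, and the integral is taken over the damped part of the trajectory.
\end{Lem}

\begin{proof}
Parametrize the cone by $(y,t,l)\mapsto\Phi_t(e^ly)$, with $y\in\varphi_\tau D$, and write symbols as multiples of $|dy\,dt\,dl|^{1/2}$. The flow acts by $(y,t,l)\mapsto(\varphi_\tau y,t,l+\ell_\tau(y))$. By the graph transform estimates, the backward maps and the logarithms of their Jacobians have derivatives of all positive orders bounded independently of time. Small pieces of these cones form a bounded family of conic Lagrangian manifolds.

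After splitting $\chi$ into finitely many functions with small support, only one piece matters at each time, since the relevant rays stay within $2r$ of the axes of $w$. On these rays $\log|\xi|\ge\eps j_0^2-Ck\ge\log R$.

Write the product as $O(k^2)$ factors, each of which is a cutoff or a $U(t)$ with $t\le1$. Let $\mathcal I(\mathfrak s)$ be the distribution with symbol $\mathfrak s$ on the current piece. By stationary phase \cite[Sections 25.1 and 25.2]{Ho}, each factor sends $\mathcal I(\mathfrak s)$ to
$$\mathcal I(\cT_0\mathfrak s+\dots+\cT_{N-1}\mathfrak s)+\hbox{remainder}.$$
The operator $\cT_0$ is the transport of half-densities multiplied by the principal symbol. For $j\ge1$, $\cT_j$ is the transport composed with a differential operator whose coefficients, with their derivatives, are moderate multiples of $|\xi|^{-j}$. The $\cH^1$ norm of the remainder is at most a moderate multiple of $R^{1-N}\|\mathfrak s\|_{C^{N'}}$, where $N'$ depends only on $N$.

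Expand the product, and discard a term as soon as the sum of its indices reaches $N$. Since $N$ is fixed, there are polynomially many terms in $k$. Each has a bounded number of factors other than $\cT_0$. By Leibniz's rule, a derivative of fixed order of such a term differentiates only a bounded number of the principal symbols. All the others keep their bounds $1$ or $\exp(-\int a^2)$. This gives the stated bound and support for the retained terms.

The discarded terms and the remainders are moderate multiples of $R^{1-N}$ in $\cH^1$ when they appear. The later factors multiply their norm by at most $e^{Ck^2}$. Since $N$ is arbitrary, the error is negligible.
\end{proof}

Call a word, or an initial segment of a word, \emph{realized} if for some $g\in\Omega$ a ray issued from the microsupport of $Vu$ visits its cells at the prescribed times. In a realized word, each center lies within $3r$ of the end of the previous axis. By (\ref{pack}), there are at most $e^{Ck^2}$ realized segments.

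Group the other words according to their shortest non-realized segment, and resum the later letters. Lemma \ref{wkb} shows that their total contribution is negligible. \emph{From now on, all words are realized.}

A given ray belongs to at most $C^k$ words. Lemma \ref{wkb} and a change of variables thus bound $\sum_w\|u_w\|^2$, up to a negligible term, by a moderate multiple of
$$\big|\{y\in D:\ell_{\bar t}(y)\le\eps k^2+C\}\big|\quad\hbox{in case (a)},\qquad
\int_De^{-2\int_0^{\bar t}a^2\circ\varphi_\tau d\tau}dy\quad\hbox{in case (b)}.$$
Here $\bar t=\sum_{j>j_0}t_j\ge k^2/3$. In case (a) we have used that $\log|\xi|$ is nonnegative at the start and at most $\eps k^2+1$ at the end. In that case $\theta\eps\le c/12$. In both cases Lemma \ref{LD} gives, for all $g\in\Omega$,
\begin{equation}\label{diag}
\sum_w\|u_w\|^2\le e^{-ck^2/4+o(k^2)} .
\end{equation}

\subsection{Averaging the interferences}

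The variable $g_n$ enters the generator through the term $\eta g_nQ_n$, where
$$Q_n=\Lambda^{1/2}\Op(\beta_n)^*\Op(\beta_n)\Lambda^{1/2}\ge0 .$$
Hence $U(t)$ extends to $\im g_n\le0$ as a contraction. It is holomorphic inside this half-plane and strongly continuous up to the boundary.

\begin{Lem}\label{absorb}
Let $B$ have a moderate symbol of degree 0 supported in $B(z_n,5r)\cap\{|\xi|\ge R/2\}$. If $g\in\Omega$ and $g_n$ is replaced by $g_n-i$, then $\|BU(1)\|_{L^2\to L^2}$ is negligible.
\end{Lem}

\begin{proof}
Let $B_0$ be a dyadic piece of $B$ at frequency $\rho$. Choose moderate cutoffs $B_1,\dots,B_N$ supported in $B(z_n,9r)\cap\{|\xi|\asymp\rho\}$, each microlocally equal to 1 near the microsupport of the previous one.

In this region $Q_n$ coincides microlocally with $\Lambda$, so the dissipative part of the generator is at least $c'(\eta\rho+\nu\rho^3)$. The commutator of the generator with $B_j$ is a moderate multiple of $1+\nu\rho^2$. If $v=U(t)v_0$ with $\|v_0\|=1$, we obtain, with a moderate constant $\mathcal M$,
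$$\frac d{dt}\|B_jv\|\le-c'(\eta\rho+\nu\rho^3)\|B_jv\|+\mathcal M(1+\nu\rho^2)\|B_{j+1}v\|+\mathcal M\rho^{-N}.$$
Now $(1+\nu\rho^2)/(\eta\rho+\nu\rho^3)\le1/(\eta\rho)$, and $\eta^{-1}$ is moderate. Each integration over a time $1/N$ therefore gains $\rho^{-1}$, up to a moderate factor. So $\|B_0v(1)\|$ is a moderate multiple of $\rho^{-N}$. We conclude by summing over $\rho$.
\end{proof}

For a $q$-tuple of words ${\bf w}=(w^1,\dots,w^q)$, let $\Gamma({\bf w})$ be the union of the axes of all their letters and of the axis of the cell of $u$. We say that ${\bf w}$ \emph{follows} $\tilde{\bf w}$ if every letter $x_j$ of every word of ${\bf w}$ satisfies
$$\dist\big(\varphi'_\tau x_j,\Gamma(\tilde{\bf w})\big)\le20r\qquad\hbox{for }1\le\tau\le t_{j+1}.$$

\begin{Lem}\label{orth}
If ${\bf w}$ does not follow $\tilde{\bf w}$, then $\mathbb E\,{\bf 1}_\Omega\prod_{l=1}^q\la u_{w^l},u_{\tilde w^l}\ra$ is negligible.
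\end{Lem}

\begin{proof}
Say that $z=\varphi'_\tau x_j$ is more than $20r$ away from $\Gamma(\tilde{\bf w})$, where $x_j$ is a letter of $w^1$ and $\tau\ge1$. Choose $z_n$ within $r$ of $z$. We fix the other variables and integrate in $g_n$ only.

At all times, including those in the factor $V$, the states leading to the $u_{\tilde w^l}$ are microsupported within $2r$ of $\Gamma(\tilde{\bf w})$. Their images under $Q_n$ are therefore negligible. By Duhamel's formula, $\partial_{g_n}u_{\tilde w^l}$ is negligible, and we may replace $u_{\tilde w^l}$ by its value at $g_n=0$.

Let $B$ be a moderate cutoff equal to 1 on $B(z,3r)\cap\{|\xi|\ge R\}$ and supported in $B(z,4r)\cap\{|\xi|\ge R/2\}$. In $u_{w^1}$, replace $U(t_{j+1})$ by
$$U(t_{j+1}-\tau)\,BU(1)\,U(\tau-1).$$
For real $g$ the change is negligible, by Lemma \ref{wkb}.

The product is now holomorphic and moderate for $\im g_n<0$. We move the segment $[-k^2,k^2]$ to $[-k^2,k^2]-i$. On the two vertical sides the Gaussian density is $O(e^{-k^4/2})$. On the new segment the product is negligible, by Lemma \ref{absorb}.
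\end{proof}

\begin{Lem}\label{count}
The number of $q$-tuples which follow a given $\tilde{\bf w}$ is moderate.
\end{Lem}

\begin{proof}
The first letter of a word has a moderate number of possible values. It suffices to show that, given the previous letter, there are at most $k^C$ choices for the next one.

Let $z$ be the end of the previous axis and let $t\le k+1$ be the length of the next step. In a chart, a candidate is $x=z+v$ with $|v|\le Cr$. We have $\varphi'_\tau x=\varphi'_\tau z+L_\tau v+o(r)$, where $L_\tau=d\varphi'_\tau(z)$. All these trajectories stay close to $Z$, so the generator $Y'$ of $\varphi'$ is bounded below on them. Let $\Pi_\tau$ be the orthogonal projection onto $Y'(\varphi'_\tau z)^\perp$.

The set $\Gamma(\tilde{\bf w})$ is a union of $O(k^2)$ orbit segments of length at most 1. Its part within $e^{Ck}r$ of $\varphi'_\tau z$ lies in $O(k^2)$ short arcs, and $\Pi_\tau$ maps each of them to a set of diameter $o(r)$. Hence, for each $\tau\in[1,t]$, the vector $\Pi_\tau L_\tau v$ lies within $Cr$ of one of $O(k^2)$ points which do not depend on $v$. This is trivially true for $\tau\le1$ as well.

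Consider the linear forms $v\mapsto\la\Pi_\tau L_\tau v,e\ra$ with $0\le\tau\le t$ and $|e|=1$. They form a compact set which spans a space of dimension $2d-2$. Choose among them a basis whose determinant has maximal modulus. By Cramer's rule, all the others are combinations of this basis with coefficients in $[-1,1]$. Sorting the candidates by the values of the basis forms, we get $O(k^{4d-4})$ classes such that, within each class,
$$|\Pi_\tau L_\tau(v-v')|\le Cr\qquad\hbox{for all }\tau\le t .$$
Since the flow preserves $Y'$, the coefficient of $Y'$ in $L_\tau(v-v')$ then changes by $O(r)$ per unit time. Each class thus has $d_t$-diameter $O(kr)$. By (\ref{pack}) it contains $O(k^{2d-1})$ centers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
Expand $\|\sum_wu_w\|^{2q}$ as a sum over at most $e^{Cqk^2}$ pairs $({\bf w},\tilde{\bf w})$. By Lemma \ref{orth} and its complex conjugate, we only need to keep the pairs in which each tuple follows the other. For these pairs we use
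$$\Big|\prod_l\la u_{w^l},u_{\tilde w^l}\ra\Big|\le\frac12\prod_l\|u_{w^l}\|^2+\frac12\prod_l\|u_{\tilde w^l}\|^2 .$$
By Lemma \ref{count}, their sum is at most a moderate multiple of $(\sum_w\|u_w\|^2)^q$. The proposition follows from (\ref{diag}), Lemma \ref{initial} and Minkowski's inequality.
\end{proof}

\section{Spectral analysis of the wave operator}\label{spectral}

\subsection{The outgoing parametrix}

Let $H$ satisfy the conclusions of Theorem \ref{key}. Cover $I(H)$ by countably many open intervals $J$ as in (a). On each of them fix a rational $\eps<\kappa/(8N_0)$. We have
$$1-V_k=P_\pi G_k,\qquad G_k=i\int\chi(t)\int_0^{k+t}U(\tau)\,d\tau\,dt,$$
and therefore
\begin{equation}\label{tele}
P_\pi G_kT_{k-1}=T_{k-1}-T_k-K_k .
\end{equation}

Let $0<s\le N_0$. The range of $T_{k-1}$ lies at frequencies above $e^{\eps(k-1)^2}$, and that of $K_k$ at frequencies below $e^{\eps k^2+1}$. Interpolating Theorem \ref{key}(a) with the $L^2$ bound, we get
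\begin{equation}\label{series}
\|G_kT_{k-1}\|_{L^2\to\cH^{-s}}\le Ce^{-s\eps k^2/2},\qquad
\|K_k\|_{\cH^s\to\cH^{2s}}\le Ce^{(2\eps-\kappa/N_0)sk^2}.
\end{equation}
Hence $G=\sum G_kT_{k-1}$ and $K=\sum K_k$ converge. Since $T_k\to0$ in $L(L^2,\cH^{-s})$, summing (\ref{tele}) gives
$$P_\pi G=1-K .$$
The operator $K$ is compact on $\cH^s$. As it doubles the regularity, the invertibility of $1-K$ does not depend on $s\in(0,N_0]$.

The $k$-th terms of both series are Lipschitz in $\pi$ for $\|\cdot\|_*$, with constant $e^{Ck^2}$. By interpolation, their increments are at most $e^{Ck^2}|\pi-\pi'|^{s/N_0}$ in $L(\cH^s,\cH^{-s})$ and $L(\cH^s)$ respectively. Combined with (\ref{series}), this shows that $G$ and $K$ are H\"older continuous in $\pi$. The same is true of
$$\mathcal R=G(1-K)^{-1}:\cH^s\to\cH^{-s}$$
on the open set where $1-K$ is invertible.

If $(\sigma,\nu)\ne0$, the operator $P_\pi$ is elliptic of index 0, so its right inverse $\mathcal R$ is its inverse. For $E=0$ this reads
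$$(H-\omega-i\sigma+i\nu\Delta)^{-1}=\Lambda^{1/2}\mathcal R\Lambda^{1/2}.$$
Assertions (i) and (ii) of Theorem \ref{main} thus hold at $\omega$ as soon as
\begin{equation}\label{good}
1-K\hbox{ is invertible, and the form }\im\la\mathcal R\,\cdot,\cdot\ra\hbox{ is not zero,}
\end{equation}
for $\pi=(\omega,0,0,0)$. Indeed this form is nonnegative, so its zeros form a closed subspace. Condition (\ref{good}) is open. We let $I'$ be the set of frequencies where it holds for one of the intervals $J$.

\subsection{The flux is nonzero at almost every frequency}

\begin{Lem}\label{Elem}
For fixed $\omega\in J$ and $\sigma=\nu=0$, condition (\ref{good}) holds for all real $E$ outside a discrete set.
\end{Lem}

\begin{proof}
The operators $T_k$ and $K_k$ are entire in $E$, with $L^2$ norms at most $e^{(k+2)^2(\im E)_-}$. By the two constants theorem in lower half-discs, the bound of Theorem \ref{key}(a) extends to a complex neighborhood of $\R$, with $\kappa/2$ in place of $\kappa$. For $s=1$, the operators $G$ and $K$ are therefore holomorphic in a connected neighborhood of $\{\im E\ge0\}$.

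For $\im E>0$ we have $\|K_k\|_{L^2\to\cH^1}\le Ce^{(\eps-\im E/2)k^2}$, so $K\to0$ as $\im E\to+\infty$. By the analytic Fredholm theorem, $\mathcal R(E)$ is meromorphic, with poles of finite rank. For $\im E>0$ the series $G$ converges on $L^2$, so $\mathcal R(E)$ is the resolvent of the self-adjoint operator $P$.

The functions $\im\la\mathcal R(E)v,v\ra$ on $\R$ extend meromorphically. It remains to show that one of them is not identically zero. If all were, Stone's formula would show that the spectral measure of $P$ is carried by the poles, and $P$ would have compact resolvent. But $Y\ne0$ on $Z$, so near a point of $Z$ the operator $P$ is microlocally conjugate to $D_{x_1}$ \cite[Section 26.1]{Ho}. This provides unit vectors $v_n$ which converge weakly to 0 and for which $Pv_n$ is bounded, a contradiction.
\end{proof}

Adding $g_0\Lambda^{-1}$ to $H$ amounts to replacing $E$ by $E-g_0$. We apply Lemma \ref{Elem} to the operator without this term. By Fubini's theorem, $I'$ has full measure in $I(H)$ for almost every $g_0$.

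\subsection{Absence of singular spectrum}

Let $H_j$ be the operator $H$ with the $j$-th rank one term of (\ref{W}) removed. So far we have used only the randomness of the $W_k$ and of $g_0$, so (i) and (ii) hold almost surely for $H_j$. The vector $\psi_j$ is independent of $H_j$, and it belongs to a given proper closed subspace with probability 0. By Fubini's theorem, almost surely,
$$\im\la(H_j-\omega-i0)^{-1}\psi_j,\psi_j\ra>0$$
for all $\omega\in I(H)$ outside a null set $\mathcal N_j$.

Let $\mu_\gamma$ be the spectral measure of $\psi_j$ for $H_j+\gamma\la\cdot,\psi_j\ra\psi_j$. We use two classical facts \cite{SW}. First, for $\gamma\neq0$, the singular part of $\mu_\gamma$ is carried by the set where $\la(H_j-\omega-i0)^{-1}\psi_j,\psi_j\ra=-1/\gamma$. In $I(H)$ it is therefore carried by $\mathcal N_j$. Second, $\int\mu_\gamma\,d\gamma$ is the Lebesgue measure, so $\mu_\gamma(\mathcal N_j)=0$ for almost every $\gamma$.

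Almost surely, the spectral measures of all the $\psi_j$ for $H$ are thus absolutely continuous in $I(H)$. Since the $\psi_j$ are almost surely dense in $L^2$, the first assertion of Theorem \ref{main} follows.

\section{Description of the limiting wave}\label{profile}

Fix $\omega\in I'$ and $f\in C^\infty(X)$.

\subsection{Energy growth, dissipation and energy spectrum}

By (i) and Stone's formula, the spectral resolution of $f$ has a H\"older density with values in $\cH^{-s}$ near $\omega$. Let $\zeta$ be a smooth cutoff supported there and equal to 1 near $\omega$. We have
$$e^{i\omega t}u(t)=\frac{1-e^{-it(H-\omega)}}{H-\omega}f,\qquad\hbox{and we set}\qquad b(t)=-e^{-it(H-\omega)}\frac{1-\zeta(H)}{H-\omega}f .$$
The difference tends to $u_\infty$ by the Riemann--Lebesgue lemma and the Plemelj formula, as in \cite[Lemma 4.1]{CSR}. The scalar spectral density of $f$ is continuous and equals $\mathcal F/\pi$ at $\omega$. Fej\'er's theorem then gives $\|u(t)\|^2=2\mathcal Ft+o(t)$. Finally $\nu\|\nabla u_\nu\|^2=\im\la u_\nu,f\ra$, which tends to $\mathcal F$ by (i). This proves (iii).

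Let $\Pi_R={\bf 1}_{[R,2R]}(\Lambda)$. The bound $\|\Pi_Ru_\infty\|^2\le R^{1+o(1)}$ follows from (i). Let $\zeta_R=\zeta_1(\Lambda/R)$, where $\zeta_1$ is smooth, equal to 1 on $(-\infty,\frac54]$ and to 0 on $[\frac74,\infty)$. Since $(H-\omega)u_\infty=f$,
$$2|\im\la\zeta_Ru_\infty,f\ra|=|\la[H,\zeta_R]u_\infty,u_\infty\ra|\le CR^{-1}\|\Pi_Ru_\infty\|^2+O(R^{-\infty}).$$
The left side tends to $2\mathcal F$, which gives the lower bound in (iv).

\subsection{The wavefront set}

Put $f_0=\Lambda^{1/2}f$, $f_1=(1-K)^{-1}f_0\in\cH^{N_0}$ and $v=Gf_1=\Lambda^{-1/2}u_\infty$. Then $Pv=f_0$, $\mathcal F=\im\la v,f_0\ra$, and $v\in\cH^{-s}$ for all $s>0$. Apply (\ref{tele}) to $f_1$, pair with $v$ and sum over $k$. This gives
\begin{equation}\label{flux}
\lim_{k\to\infty}\la T_kf_1,v\ra=\la f_0,v\ra-\la v,f_0\ra=-2i\mathcal F .
\end{equation}

Assume that $WF(v)$ contains the support of no $u$-state. The set of $u$-states is compact. We can therefore find a finite sum $a$ of functions $\beta_{k,n}$, supported away from $WF(v)$, such that $\int a^2d\mu>0$ for all $u$-states. With $A=\Op(a)$, the function $(P+iA^*A)v$ is smooth.

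Set $c_k^m=\la T_k^{A,m}f_1,v\ra$. For $k\ge m$, the damped version of (\ref{tele}) reads
$$c_{k-1}^m-c_k^m=\la G_k^AT_{k-1}^{A,m}f_1,(P+iA^*A)v\ra+\la K_k^{A,m}f_1,v\ra ,$$
where $G_k^A$ is defined with the damped semigroup. By Theorem \ref{key}(a), the estimates (\ref{series}) hold for the damped operators, uniformly in $m$. The right side is thus $O(e^{-\eps k^2/2})$, uniformly in $m$.

For fixed $m$, Theorem \ref{key}(b) bounds $T_k^{A,m}f_1$ by $Ce^{-\kappa'k^2}$ in $L^2$, while its $\cH^1$ norm is at most $e^{Ck^2}$. It therefore tends to 0 in $\cH^s$ for small $s>0$, so $c_k^m\to0$ as $k\to\infty$. Hence
$$|\la T_{m-1}f_1,v\ra|=|c_{m-1}^m|\le C\sum_{k\ge m}e^{-\eps k^2/2}.$$
Letting $m\to\infty$ and using (\ref{flux}), we obtain $\mathcal F=0$. This completes the proof of Theorem \ref{main}.

\section{Conclusion}

A constant flux of energy, a power law spectrum and a dissipation independent of the viscosity do not require an attractor. In dimension at least three, for almost every operator, they follow from transversal hyperbolicity as soon as no volume is preserved. The singularities of the response can then fill the energy shell.

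Our results concern scalar operators on closed manifolds, and we make no claim about containers with walls. They leave out a null set of operators and a null set of frequencies. We do not know whether interferences can stop the cascade for an exceptional operator satisfying (M1) and (M2). It is also natural to ask whether the energy of $u_\infty$ at frequency $R$ becomes distributed according to a $u$-state as $R\to\infty$.

\appendix
\section{Appendix: transitive examples}

We prove Theorem \ref{example}. The embedding follows Chaidez \cite{Ch}. For the dynamics we use an argument of Pujals and Sambarino \cite{PuS}, which gives dense unstable leaves.

\subsection{The return map}

Let $\Sigma$ be a closed connected hyperbolic manifold of dimension $d-1$. Let $\gamma_t$ be the geodesic flow on $N=S^*\Sigma$, with contact form $\alpha_N$. Write tangent vectors as $v^u+v^c+v^s$ in the Anosov splitting, so that $|v^c|=|\alpha_N(v)|$. We use the norm $\max(|v^u|,|v^c|,|v^s|)$ and the cones
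$$\cK^u=\{\max(|v^c|,|v^s|)\le\tfrac12|v^u|\},\qquad\cK^{cs}=\{|v^u|\le\max(|v^c|,|v^s|)\}.$$
The cone $\cK^s$ is defined like $\cK^u$.

Let $\psi$ be the time-one map of a small contact isotopy, chosen so that it does not preserve $\alpha_N$. As the total volume is preserved, $\psi^{-1}$ multiplies $\alpha_N$ by a factor larger than some $1+c>1$ on a small ball $O$. Denote the radius of $O$ by $10\delta_0$. For $T$ large, we consider the contact transformations $F$ which are sufficiently close to $\psi\circ\gamma_T$.

The map $F$ preserves and strongly expands $\cK^u$. Its inverse preserves and strongly expands $\cK^s$, and it preserves $\cK^{cs}$. The contact distribution therefore has a hyperbolic splitting, which is Lagrangian because the conformal factor is close to 1. On $O$, the map $F^{-1}$ expands every vector of $\cK^{cs}$ by at least $1+c$. To see this, look at $v^s$ if $|v^s|\ge|v^c|$, and at $\alpha_N(v)$ otherwise.

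Fix $\delta\ll\delta_0$. If $T$ is large, the image under $F$ of any $(d-2)$-disc of radius $\delta$ tangent to $\cK^u$ is $\delta$-dense. Indeed, a thin thickening of the disc along the weak stable leaves of $\gamma$ contains a ball of fixed size. Its image stays close to that of the disc, and $\gamma$ is mixing. The same holds for $F^{-1}$ and $\cK^s$.

Let $O'$ be a nonempty open set. Some backward iterate of $O'$ contains a stable disc of radius $2\delta$. The preimage of such a disc contains another one within $C\delta$ of the center of $O$. By nesting, $O'$ contains a point whose backward orbit eventually stays within $C\delta$ of this center. Take a small $(d-1)$-disc in $O'$ through this point, tangent to $\cK^{cs}$. Its backward iterates grow until they contain a disc of radius $\delta_0$. Every unstable leaf is $\delta$-dense and tangent to $\cK^u$, so it meets this disc. Hence every unstable leaf meets $O'$.

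The unstable foliation is thus minimal. By compactness, all large unstable discs meet $O'$, so $F$ is transitive. Moreover, the conformal factor is unbounded along the backward orbit we have found.

\subsection{Realization as an energy shell}

By theorems of Sullivan and Gromov, $\Sigma$ can be chosen stably parallelizable, and it then has a Legendrian embedding in a Darboux ball of $S^*X$; see \cite[Section 1]{Ch}. For $d=3$ one can simply take the positive conormal of a surface of genus 2 in $X$.

A neighborhood of this Legendrian is modelled on the jet space $J^1\Sigma$. It therefore contains $N\times\{0<\rho<\rho_0,\ |x|<\rho_0\}$ with the contact form $\alpha_N+\rho^{-1}dx$. The rectangle has infinite area for $d(\rho^{-1})\wedge dx$, so it contains symplectic discs of any area. Two primitives of the area form on a disc differ by a differential $dS$, which is absorbed by the map $(y,z)\mapsto(\gamma_{S(z)}y,z)$. Thus, for any $\mathsf a_0$, the manifold $S^*X$ contains $N\times\{\mathsf a\le\mathsf a_0\}$ with the contact form $\alpha_N-\mathsf a\,d\theta$. Here $(\mathsf a,\theta)\in\R_+\times\R/\mathbb Z$ are action-angle coordinates on the disc.

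Let $(\psi_\theta)$ be a contact isotopy from the identity to $\psi$, stationary near $\theta=0$ and $\theta=1$. For large $T$, the isotopy $\gamma_{T\theta}\circ\psi_\theta$ has a positive, 1-periodic contact Hamiltonian $m(\theta,y)$. The hypersurface $\{\mathsf a=m\}$ bounds a domain, so it is the regular zero set of some $h_0\in C^\infty(S^*X)$. Its rays are directed by the sum of $\partial_\theta$ and the contact vector field of $m$. Their return map to $\{\theta=0\}$ is $\gamma_T\circ\psi$, which is conjugate to $\psi\circ\gamma_T$.

For $h$ near $h_0$ and $\omega$ near 0, the shell $Z_\omega$ is a nearby graph, and its return map is conjugate to one of the maps $F$ above. This gives (M1), (M2) and transitivity. The support of a $u$-state is invariant and saturated by unstable leaves, so it equals $Z_\omega$.

Suppose finally that an escape function exists. Rays cross its zero set transversally and in one direction only, so by transitivity it has constant sign. The logarithm of its modulus is then strictly monotone along the flow, with a uniform rate. Hence $\pm\ell_t\ge ct-C$ on all of $Z_\omega$, with a fixed sign. This contradicts (\ref{jac}), since $\int_Z\Jac\varphi_t$ is constant. \qed

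\begin{thebibliography}{99}\small
\bibitem{An} N. Anantharaman, Entropy and the localization of eigenfunctions, Ann. of Math. 168 (2008).
\bibitem{Be} M. V. Berry, Semiclassical theory of spectral rigidity, Proc. Roy. Soc. London A 400 (1985).
\bibitem{BDV} C. Bonatti, L. J. D\'iaz, M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.
\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969).
\bibitem{Ch} J. Chaidez, Robustly non-convex hypersurfaces in contact manifolds, arXiv:2406.05979.
\bibitem{CdV} Y. Colin de Verdi\`ere, Spectral theory of pseudo-differential operators of degree 0 and application to forced linear waves, arXiv:1804.03367.
\bibitem{CL} Y. Colin de Verdi\`ere, Z. Li, Internal waves in 2D domains with ergodic classical dynamics, arXiv:2306.13834.
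\bibitem{CSR} Y. Colin de Verdi\`ere, L. Saint-Raymond, Attractors for two dimensional waves with homogeneous Hamiltonians of degree 0, arXiv:1801.05582.
\bibitem{Do1} D. Dolgopyat, On dynamics of mostly contracting diffeomorphisms, Comm. Math. Phys. 213 (2000).
\bibitem{Do2} D. Dolgopyat, On differentiability of SRB states for partially hyperbolic systems, Invent. Math. 155 (2004).
\bibitem{DWZ} S. Dyatlov, J. Wang, M. Zworski, Mathematics of internal waves in a 2D aquarium, arXiv:2112.10191.
\bibitem{DZ} S. Dyatlov, M. Zworski, Microlocal analysis of forced waves, Pure Appl. Anal. 1 (2019).
\bibitem{ER} S. Eswarathasan, G. Rivi\`ere, Perturbation of the semiclassical Schr\"odinger equation on negatively curved surfaces, arXiv:1405.3231.
\bibitem{FW} N. Frantz, M. Wrochna, Long-time evolution of forced waves in the low viscosity regime, arXiv:2508.00189.
\bibitem{GZ} J. Galkowski, M. Zworski, Viscosity limits for 0th order pseudodifferential operators, arXiv:1912.09840.
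\bibitem{Gi} E. Giroux, Convexit\'e en topologie de contact, Comment. Math. Helv. 66 (1991).
\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.
\bibitem{HSY} B. Hunt, T. Sauer, J. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{IV} M. Ingremeau, M. Vogel, Emergence of Gaussian fields in noisy quantum chaotic dynamics, arXiv:2306.11617.
\bibitem{JW} M. J\'ez\'equel, J. Wang, Stationary internal waves in a two-dimensional aquarium at low viscosity, arXiv:2601.07391.
\bibitem{LY} F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms I, II, Ann. of Math. 122 (1985).
\bibitem{Ll} P. Lloyd, Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states, J. Phys. C 2 (1969).
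\bibitem{MBSL} L. Maas, D. Benielli, J. Sommeria, F.-P. Lam, Observation of an internal wave attractor in a confined, stably stratified fluid, Nature 388 (1997).
\bibitem{Mo} J. Moy, Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels, arXiv:2610.09869.
\bibitem{NZ} S. Nonnenmacher, M. Zworski, Quantum decay rates in chaotic scattering, Acta Math. 203 (2009).
\bibitem{Og} G. Ogilvie, Wave attractors and the asymptotic dissipation rate of tidal disturbances, J. Fluid Mech. 543 (2005).
\bibitem{PS} Ya. Pesin, Ya. Sinai, Gibbs measures for partially hyperbolic attractors, Ergodic Theory Dynam. Systems 2 (1982).
\bibitem{PuS} E. Pujals, M. Sambarino, A sufficient condition for robustly minimal foliations, Ergodic Theory Dynam. Systems 26 (2006).
\bibitem{Ru} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, J. Stat. Phys. 85 (1996).
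\bibitem{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. 39 (1986).
\end{thebibliography}

\end{document}
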